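\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Dist}{\mathcal{P}^{\rm sat}_{n,m}}
\newcommand{\whp}{\emph{whp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MAJ}{\mathrm{MAJ}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\List}{\mathcal{L}}

\title{A short analysis of the random satisfiable process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The random satisfiable process scans the $k$-clauses over $n$ variables in random order and keeps each clause that does not destroy satisfiability. Krivelevich, Sudakov and Vilenchik studied the formula obtained after $m\ge c(k)n$ steps. They proved that typically all but $e^{-\Omega(m/n)}n$ of its variables are frozen, that the other variables form components of at most logarithmic size, and that a satisfying assignment can be found in polynomial time.

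We give short, self-contained proofs of these results for every fixed $k$. The main idea is to look at the rejected clauses. All of their variables are frozen, so a single union bound produces a large frozen set, and no core has to be constructed. The structure theorem follows for $m\ge 100\cdot 2^k n$. The algorithm is a plain local search.
\end{abstract}

\section{Introduction}

A random $k$-CNF formula with many more clauses than variables is almost never satisfiable. To study the search problem at such densities one has to force satisfiability in some way. Planting a solution does this and keeps the clauses independent. Another way is to build the formula clause by clause and refuse any clause that would leave it without a solution, as in the restricted graph processes of \cite{RW,ESW}. The clauses then depend on each other and on their order. This paper shows that the dependence can be handled with very little work.

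\subsection{Our Contribution}

Fix $k\ge2$ and a set $V$ of $n$ variables. Order the $M=2^k\binom nk$ possible clauses uniformly at random and scan the first $m$ of them. A scanned clause is \emph{accepted} if it can be satisfied together with all previously accepted clauses, and is \emph{rejected} otherwise. Following Krivelevich, Sudakov and Vilenchik \cite{KSV}, we write $\Dist$ for the distribution of the formula $F$ formed by the accepted clauses.

A \emph{solution} is a satisfying assignment. A variable is \emph{frozen} if all solutions agree on it. A nonempty set $W\subseteq V$ is \emph{connected in} a set of clauses $S$ if we get a connected graph on $W$ by joining two variables whenever some clause of $S$ contains both. We write \whp\ for ``with probability tending to $1$ as $n\to\infty$'', allow $m\le M$ to depend on $n$ arbitrarily, and put
\[
\lambda=\frac{k}{2^k}\cdot\frac mn .
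\]
The first theorem is the main result of \cite{KSV}, with explicit constants.

\begin{theorem}\label{thm:structure}
Let $m/n\ge100\cdot2^k$ and draw $F$ from $\Dist$. Then \whp:
\begin{enumerate}
\item Fewer than $e^{-\lambda/12}n$ variables are not frozen.
\item Every set of non-frozen variables that is connected in $F$ has size at most $(24/\lambda)\ln n\le\ln n$. In particular, this bounds the components of the formula that remains when the frozen values are substituted.
\item The number $\beta(F)$ of solutions satisfies $\frac1n\log_2\beta(F)\le e^{-\lambda/12}$.
\end{enumerate}
\end{theorem}

\begin{corollary}
If $\lambda\ge12\ln n$, then \whp\ $F$ has exactly one solution.
\end{corollary}

This is immediate from the first item. We also reprove the algorithmic result of \cite{KSV}.

\begin{theorem}\label{thm:alg}
There are a constant $c(k)$ and a deterministic polynomial time algorithm such that, for $m/n\ge c(k)$ and $F$ drawn from $\Dist$, the algorithm \whp\ outputs a solution of $F$.
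\end{theorem}

The algorithm sees only the set of accepted clauses. It does not use their order, the rejected clauses, or the value of $m$.

\begin{remark}\label{rem:const}
Both theorems are stated in \cite{KSV} for a sufficiently large $c(k)$, and the proofs there are written for $k=3$. A remark there adds, without proof, that $c(k)=O(2^k)$ suffices. Theorem~\ref{thm:structure} confirms this for the structural result. For Theorem~\ref{thm:alg} we obtain only $c(k)=2^{O(k)}$.
\end{remark}

\subsection{Related Work and Techniques}

The proof in \cite{KSV} adapts the method developed for planted instances by Alon and Kahale \cite{AK} and Flaxman \cite{Fl}, which was also applied to uniformly random satisfiable formulas in \cite{CKV}. It bounds the diameter of the solution space and proves a discrepancy property. It then extracts an expanding set by iterated deletion, enlarges it, prunes it to a core, and follows that core through a further round of clauses. The purpose of all this is to obtain, early in the process, a large frozen set.

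We get such a set from one union bound (Proposition~\ref{prop:crude}). The fact behind it is standard: a clause can destroy satisfiability only if all its variables are frozen (see, e.g., \cite[Section 3.1]{Ga}). Also, the diameter bound in \cite[Section 2.3]{KSV} already uses that no scanned clause separates two solutions. What we add is to apply these facts to the clauses that a single solution \emph{falsifies}.

The rest of our proof of Theorem~\ref{thm:structure} is the shattering argument of \cite[Section 5]{KSV}, which becomes short once there is no core to maintain. Our anchors are the clauses that create the satellite variables of that paper. Bounding components by counting trees goes back to \cite{AK,Fl}.

For Theorem~\ref{thm:alg} we keep the majority vote and the discrepancy estimate of \cite{Fl,KSV}, but replace the four later stages of the algorithm in \cite{KSV} by one loop. Local search that flips several variables at once was analyzed for random and semi-random satisfiable 3CNF formulas by Feige and Vilenchik \cite{FV}, and our algorithm is a variant of that idea. Summing the gains of single flips over the wrong variables is the argument of Sipser and Spielman \cite{SS} for expander codes. Bulatov and Skvortsov \cite{BS} use it for planted 3SAT, together with the observation that a descending search cannot move far from the solution.

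\subsection{Paper's Structure}

Section~\ref{sec:prop} contains the entire proof of Theorem~\ref{thm:structure}. Section~\ref{sec:alg} presents the algorithm and derives Theorem~\ref{thm:alg} from two further properties of a typical instance, which are proved in Sections~\ref{sec:maj} and~\ref{sec:large}. Section~\ref{sec:disc} has some closing comments.

\section{Properties of a Random $\Dist$ Instance}\label{sec:prop}

Throughout, $n$ is large and $m/n\ge100\cdot2^k$, so that $\lambda\ge100k$.

\subsection{Preliminaries and Techniques}

The following lemma is all that we use about the acceptance rule. It applies at every stage of the process.

\begin{lemma}\label{lem:rule}
Let $\psi$ be a solution of $F$ and let $C$ be a scanned clause.
\begin{enumerate}
\item[(a)] $C\in F$ if and only if $\psi$ satisfies $C$.
\item[(b)] If $\psi$ falsifies $C$, then all variables of $C$ are frozen.
\item[(c)] If $k-1$ literals of $C$ are false in every solution, then the variable of the remaining literal is frozen.
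\end{enumerate}
\end{lemma}

\begin{proof}
An accepted clause is satisfied by every solution. A rejected clause contradicts a subformula of $F$, so it is satisfied by no solution. This gives (a). In (b) the clause was rejected, so each of its literals is false in every solution. In (c) the remaining literal is true in every solution if $C$ was accepted, and false in every solution if $C$ was rejected.
\end{proof}

We generate the random order by giving the clauses independent uniform arrival times in $[0,1]$. Let $R$ be the set of the $m$ scanned clauses and let $p=m/M$, so that $p\binom{n-1}{k-1}=\lambda$. Let $R_1,R_2,R_3$ be the sets of clauses with arrival time at most $p/4$, $3p/4$ and $2p$, respectively. By Chebyshev's inequality, \whp\ $|R_2|\le m\le|R_3|$, that is,
\begin{equation}\label{eq:sandwich}
R_1\subseteq R_2\subseteq R\subseteq R_3 .
\end{equation}

We use the usual Chernoff bounds \cite[Chapter 2]{JLR}: a sum $Y$ of independent indicators with mean $\mu$ satisfies
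\begin{equation}\label{eq:chernoff}
\Pr[Y=0]\le e^{-\mu},\qquad \Pr[Y\le\mu/2]\le e^{-\mu/8},\qquad \Pr[Y\ge t]\le(e\mu/t)^t\quad(t\ge\mu).
\end{equation}

\subsection{The First Frozen Variables}

Let $F_1$ be the formula obtained by scanning $R_1$, and let $Z$ be its set of frozen variables. Under \eqref{eq:sandwich} we have $F_1\subseteq F$, so these variables keep their frozen values in $F$. Let $\G$ be the event that $|V\setminus Z|\le n/(2k)$.

\begin{proposition}\label{prop:crude}
The event $\G$ holds \whp.
\end{proposition}

\begin{proof}
Fix an assignment $\sigma$ and a set $U$ of at least $n/(2k)$ variables. A random $k$-set of variables misses $U$ with probability at most $(1-\frac1{2k})^k<2/3$. Hence at least $\frac13\binom nk$ clauses meet $U$ and are falsified by $\sigma$. The probability that none of them is in $R_1$ is at most
\[
\exp\Big(-\frac p{12}\binom nk\Big)=\exp\Big(-\frac m{12\cdot2^k}\Big)\le e^{-8n}.
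\]
There are at most $4^n$ pairs $(\sigma,U)$, so \whp\ $R_1$ contains such a clause for each of them. By Lemma~\ref{lem:rule}(b), it contains none when $\sigma$ is a solution of $F_1$ and $U=V\setminus Z$. Therefore $|V\setminus Z|<n/(2k)$.
\end{proof}

\subsection{Anchors}

Call a literal \emph{dead} if it is false in every solution of $F_1$. Each variable of $Z$ has exactly one dead literal.

\begin{definition}
Let $W\subseteq V$. A clause is \emph{inner} for $W$ if it contains at least two variables of $W$. It is an \emph{anchor} of $W$ if it consists of one literal over $W$, called its \emph{head}, and $k-1$ dead literals over $V\setminus W$. For an assignment $\tau$ of $W$, let $X(W,\tau)$ be the number of anchors of $W$ that lie in $R_2$ and whose head is true under $\tau$.
\end{definition}

\begin{proposition}\label{prop:anchors}
Fix a set $W$ of size $w\le n/(2k)$ and an assignment $\tau$ of $W$. Reveal $R_1$, the arrival times of its clauses, and the arrival times of all inner clauses of $W$. This determines whether $\G$ holds and whether $W$ is connected in $R_3$. Conditioned on any outcome in which $\G$ holds,
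\[
\Pr[X(W,\tau)=0]\le e^{-\lambda w/6},\qquad \Pr[X(W,\tau)\le\lambda w/12]\le e^{-\lambda w/48}.
\]
\end{proposition}

\begin{proof}
The revealed data determine $F_1$, and hence $\G$ and the anchors. Connectivity of $W$ depends only on inner clauses. Under $\G$ we have $|Z\setminus W|\ge(1-1/k)n$. Since $(1-1/k)^{k-1}>1/e>1/3$, the number of anchors whose head is true under $\tau$ is
\[
w\binom{|Z\setminus W|}{k-1}\ge\frac w3\binom{n-1}{k-1}.
\]
No anchor is inner. So each anchor is either already in $R_1$, or has an independent arrival time uniform on $(p/4,1]$. In both cases it lies in $R_2$ with probability at least $p/2$. Thus $X(W,\tau)$ is a sum of independent indicators with mean at least $\lambda w/6$, and \eqref{eq:chernoff} applies.
\end{proof}

\subsection{Connected Sets}

Put $K=4k(1+2^{k+1}\lambda)$. Since $\lambda\ge100k\ge200$,
\begin{equation}\label{eq:K}
K\le2^{k+4}k\cdot\lambda\le e^{3k}\cdot e^{0.03\lambda}\le e^{\lambda/12}.
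\end{equation}

\begin{proposition}\label{prop:count}
The expected number of sets of size $w$ that are connected in $R_3$ is at most $nK^w$.
\end{proposition}

\begin{proof}
List a connected set $W$ as $x_1,\dots,x_w$ by breadth-first search. When processing $x_j$, take the clauses of $R_3$ containing it one at a time, and append all variables of $W$ in the current clause that are not yet listed. Each $x_i$ with $i\ge2$ is thus discovered from some $x_{j_i}$, $j_i<i$, through some clause $C_i$. The sequence $(j_i)$ is non-decreasing, and each $C_i$ either equals $C_{i-1}$ or differs from all earlier ones.

We sum, over all records $(x_i,j_i,C_i)_i$ of this form, the probability that every $C_i$ is in $R_3$. There are $n$ choices for $x_1$ and at most $4^w$ for $(j_i)$. At step $i$, repeating $C_{i-1}$ contributes a factor $1$. The new clauses containing $x_{j_i}$ contribute in total at most $2p\cdot2^k\binom{n-1}{k-1}=2^{k+1}\lambda$. Given $C_i$, there are at most $k$ choices for $x_i$. The sum is therefore at most $n4^w\big(k(1+2^{k+1}\lambda)\big)^{w-1}\le nK^w$.
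\end{proof}

\subsection{Proof of Theorem \ref{thm:structure}}

Let $\mathcal E$ be the event that both $\G$ and \eqref{eq:sandwich} hold; it occurs \whp. On $\mathcal E$, a set $W$ of variables that are not frozen in $F$ is disjoint from $Z$, so $|W|\le n/(2k)$. By Lemma~\ref{lem:rule}(c), no anchor of $W$ was scanned, so $X(W,\tau)=0$ for the all-TRUE assignment $\tau$. Hence Proposition~\ref{prop:anchors} gives, for every fixed set $W$ of size $w$,
\begin{align}
\Pr[\mathcal E,\ W\text{ has no frozen variable}]&\le e^{-\lambda w/6},\label{eq:one}\\
\Pr[\mathcal E,\ W\text{ has no frozen variable and is connected in }F]&\le e^{-\lambda w/6}\Pr[W\text{ is connected in }R_3].\label{eq:two}
\end{align}

For the first item, sum \eqref{eq:one} over all sets of size $w=\lceil e^{-\lambda/12}n\rceil$. The sum is at most
\[
(en/w)^we^{-\lambda w/6}\le e^{(1-\lambda/12)w}\le e^{-\lambda w/24}.
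\]
This tends to $0$, because either $\lambda\ge\ln n$ or $w\ge n^{11/12}$.

For the second item, sum \eqref{eq:two} over all sets of size $w=\lfloor(24/\lambda)\ln n\rfloor+1$. By Proposition~\ref{prop:count} and \eqref{eq:K}, the sum is at most
\[
nK^we^{-\lambda w/6}\le ne^{-\lambda w/12}\le1/n .
\]
Any larger connected set contains a connected set of size exactly $w$, so the item follows.

The third item follows from the first, since a solution is determined by its values on the non-frozen variables. \qed

\section{Proof of Theorem \ref{thm:alg}}\label{sec:alg}

Let $v(\pi)$ be the number of clauses of $F$ falsified by an assignment $\pi$, and let $\pi\oplus W$ be $\pi$ with the variables of $W$ flipped. The \emph{majority vote} $\MAJ$ sets $x$ to TRUE exactly when the literal $x$ occurs in $F$ more often than $\bar x$. The algorithm is given in Figure~\ref{fig:alg}.

\begin{figure}[ht]
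\centering
\fbox{\begin{minipage}{0.92\textwidth}
\textsf{Descend}$(F)$
\begin{enumerate}
\item Let $\List$ consist of the first $n^4$ sets that are connected in $F$, taken in order of increasing size (all of them, if there are fewer).
\item Set $\pi\leftarrow\MAJ$.
\item \textbf{While} some $W\in\List$ has $v(\pi\oplus W)<v(\pi)$, set $\pi\leftarrow\pi\oplus W$ for the first such $W$.
\item Output $\pi$.
\end{enumerate}
\end{minipage}}
\caption{The algorithm \textsf{Descend}}\label{fig:alg}
\end{figure}

Every connected set of size $w+1$ is a connected set of size $w$ plus one variable, so $\List$ can be built in polynomial time. It contains all singletons. The loop runs at most $|F|$ times, so the running time is polynomial on every input.

For the analysis, set
\[
A=12ek2^k,\qquad \eps=\frac1{2eA^2},\qquad \delta=\frac{\eps}{3\cdot2^k},\qquad r=\frac{200\ln n}{\lambda}.
\]
Choose $c(k)\ge100\cdot2^k$ so large that $m/n\ge c(k)$ implies
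\begin{equation}\label{eq:c}
m/n\ge4k^2/\delta^2\qquad\text{and}\qquad 2K\le e^{\lambda/100}.
\end{equation}
Some $c(k)=2^{O(k)}$ will do. From now on we assume $m/n\ge c(k)$.

\begin{proposition}\label{prop:maj}
Whp, every assignment $\pi$ with $v(\pi)\le v(\MAJ)$ differs from every solution of $F$ on at most $\eps n$ variables.
\end{proposition}

\begin{proposition}\label{prop:large}
Whp the following hold.
\begin{enumerate}
\item[(a)] At most $n^4$ sets of size at most $r$ are connected in $F$.
\item[(b)] If $W$ is connected in $F$ and $r<|W|\le\eps n$, then for every assignment $\tau$ of $W$, the formula $F$ has fewer than $X(W,\tau)$ clauses that are inner for $W$.
\end{enumerate}
\end{proposition}

Assume that \eqref{eq:sandwich} and the conclusions of both propositions hold. We show that the output $\pi$ is then a solution.

Suppose instead that $\pi$ falsifies a clause $C_0\in F$. Fix a solution $\psi$, and let $D$ be the set of variables on which $\pi$ and $\psi$ differ. Proposition~\ref{prop:maj} gives $|D|\le\eps n$. Since $\psi$ satisfies $C_0$, this clause meets $D$. Let $W$ be a maximal subset of $D$ that is connected in $F$ and meets $C_0$. By maximality,
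\begin{equation}\label{eq:closed}
\text{no clause of $F$ meets both $W$ and $D\setminus W$.}
\end{equation}

\emph{Case 1: $|W|\le r$.} Then $W\in\List$ by Proposition~\ref{prop:large}(a). By \eqref{eq:closed}, the assignment $\pi\oplus W$ agrees with $\psi$ on every clause of $F$ that meets $W$. So flipping $W$ repairs $C_0$ and breaks no clause, and the loop could not have stopped.

\emph{Case 2: $|W|>r$.} Let $\tau$ be the restriction of $\psi$ to $W$. We compare the clauses repaired and broken by the single flips $\pi\oplus\{x\}$, $x\in W$.

An anchor counted by $X(W,\tau)$ was scanned and is satisfied by $\psi$, so it belongs to $F$ by Lemma~\ref{lem:rule}(a). Its head is false under $\pi$. Its dead literals are false under $\psi$, and so by \eqref{eq:closed} they are false under $\pi$. Thus $\pi$ falsifies it, and flipping the variable of its head repairs it.

Now let $C\in F$ be broken by flipping $x\in W$. Then $x$ supplies the only literal of $C$ that is true under $\pi$, so $C$ is broken by just one of the flips. Moreover $C$ is inner for $W$, since otherwise \eqref{eq:closed} shows that $\pi\oplus\{x\}$ agrees with $\psi$ on $C$. Hence, by Proposition~\ref{prop:large}(b),
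\[
\sum_{x\in W}\big(v(\pi)-v(\pi\oplus\{x\})\big)\ \ge\ X(W,\tau)-|\{C\in F: C\text{ is inner for }W\}|\ >\ 0 .
\]
Some single flip therefore decreases $v$, and again the loop could not have stopped. \qed

\section{Proof of Proposition \ref{prop:maj}}\label{sec:maj}

The set $R$ is a uniformly random $m$-set of clauses. Let $f$ be a function from clauses to $[-k,k]$, with average $\bar f$ over all $M$ clauses. Hoeffding's inequality for sampling without replacement \cite[Theorems 2 and 4]{Ho} states that
\[
\Pr\Big[\Big|\sum_{C\in R}f(C)-m\bar f\Big|>\delta m\Big]\le2e^{-\delta^2m/(2k^2)}.
\]
By \eqref{eq:c} this is at most $2e^{-2n}$. So \whp\ the deviation is at most $\delta m$ for all of the following $2\cdot4^n$ functions. They are indexed by an assignment $\sigma$ and a set $D\subseteq V$, and we write $\alpha(D)=|D|/(2^kn)$.
\begin{itemize}
\item $f_{\sigma,D}(C)$ is $1$ if $\sigma$ falsifies $C$ and $C$ meets $D$, and is $0$ otherwise. A random clause meets $D$ with probability between $|D|/n$ and $k|D|/n$, so $\alpha(D)\le\bar f_{\sigma,D}\le k\alpha(D)$.
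\item $g_{\sigma,D}(C)$ is $0$ if $\sigma$ falsifies $C$. Otherwise it is the number of literals of $C$ over $D$ that are true under $\sigma$, minus the number that are false. Consider a $k$-set of variables with $j$ members in $D$. This difference sums to $0$ over all $2^k$ sign patterns, and equals $-j$ for the falsified pattern. So $g_{\sigma,D}$ sums to $j$ over the patterns, and $\bar g_{\sigma,D}=k\alpha(D)$.
\end{itemize}

Let $\psi$ be a solution, and let $\pi$ differ from $\psi$ exactly on $D$. A clause falsified by $\pi$ is satisfied by $\psi$ if and only if it meets $D$. By Lemma~\ref{lem:rule}(a), $v(\pi)=\sum_{C\in R}f_{\pi,D}(C)$, and so
\begin{equation}\label{eq:v}
\alpha(D)-\delta\le v(\pi)/m\le k\alpha(D)+\delta .
\end{equation}

Let $D_0$ be the set on which $\MAJ$ differs from $\psi$. For $x\in D_0$, the literal of $x$ that is true under $\psi$ occurs in $F$ at most as often as its negation. By Lemma~\ref{lem:rule}(a) again, $\sum_{C\in R}g_{\psi,D_0}(C)\le0$, whence $k\alpha(D_0)\le\delta$. The upper bound in \eqref{eq:v} now gives $v(\MAJ)\le2\delta m$. If $v(\pi)\le v(\MAJ)$, the lower bound gives $\alpha(D)\le3\delta$, that is, $|D|\le\eps n$. \qed

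\section{Proof of Proposition \ref{prop:large}}\label{sec:large}

Whp $\G$ holds and $F\subseteq R_3$, so we may count connected sets and inner clauses in $R_3$.

By Proposition~\ref{prop:count} and \eqref{eq:c}, the expected number of connected sets of size at most $r$ is at most $\sum_{1\le w\le r}nK^w\le2nK^r\le2n^3$. Markov's inequality gives (a).

For (b), we show that \whp\ the threshold $\lambda|W|/12$ separates the two quantities. Note that $\eps\le1/(2k)$. By Propositions~\ref{prop:anchors} and~\ref{prop:count} and by \eqref{eq:c}, the probability that $\G$ holds and $X(W,\tau)\le\lambda|W|/12$ for some connected $W$ with $r<|W|\le\eps n$ and some $\tau$ is at most
\[
\sum_{w>r}nK^w\,2^w\,e^{-\lambda w/48}\le\sum_{w>r}ne^{-\lambda w/100}\le\frac2n .
\]

Next fix any set $W$ of size $w\le\eps n$. The number of its inner clauses in $R_3$ is binomial, with mean at most
\[
2p\cdot2^k\binom w2\binom{n-2}{k-2}\le k2^k\lambda\,\frac{w^2}n .
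\]
Since $Aw/n<1$, the last bound in \eqref{eq:chernoff} shows that this number reaches $\lambda w/12$ with probability at most $(Aw/n)^{\lambda w/12}\le(Aw/n)^{2w}$. Summing over all such $W$ gives at most
\[
\sum_{1\le w\le\eps n}\Big(\frac{en}w\Big)^w\Big(\frac{Aw}n\Big)^{2w}=\sum_{1\le w\le\eps n}\Big(\frac w{2\eps n}\Big)^w .
\]
The $w$-th term is at most $2^{-w}$, and it tends to $0$ for each fixed $w$. Hence the sum is $o(1)$, and (b) follows. \qed

\section{Discussion}\label{sec:disc}

The acceptance rule is the source of the dependence in $\Dist$, but it also supplies information that a planted formula lacks: every rejection certifies that $k$ variables are frozen. This is why Theorem~\ref{thm:structure} needs no expansion or discrepancy estimate. Such an estimate enters only in the analysis of the algorithm.

Two matters are not addressed here. One is whether Theorem~\ref{thm:alg} holds with $c(k)=O(2^k)$ (see Remark~\ref{rem:const}). The other is the $k$-colorability process, which is discussed informally in \cite[Section 6]{KSV}. There a rejected edge shows only that its two ends get the same color in every proper coloring, so frozen variables would have to be replaced by classes of such vertices.

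\end{document}
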